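# Angles between Haagerup–Schultz subspaces: automatic uniformity and the classification of spectral DT-operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dykema and Krishnaswamy-Usha showed that an operator in a finite von Neumann algebra is similar to a normal operator plus a commuting s.o.t.-quasinilpotent operator if and only if the angles between its complementary Haagerup–Schultz subspaces are uniformly positive. We show that uniformity is automatic and that it suffices to test compact sets. For every DT-operator and every pair of disjoint Borel sets, we determine $\log\sin\alpha$, where $\alpha$ is the corresponding angle, up to universal constant factors. This classifies the spectral DT-operators and shows that some have infinite spectrum. It also shows that the circular operator commutes with no nontrivial idempotent in the factor it generates. Finally, we give an exact angle formula for R-diagonal operators and classify the spectral ones.

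## 1. Introduction

Let $\mathcal M\subseteq B(\mathcal H)$ be a von Neumann algebra with a faithful normal tracial state $\tau$. For $T\in\mathcal M$, let $\mu_T$ be its Brown measure and $P(T,B)$ its Haagerup–Schultz projection for a Borel set $B\subseteq\mathbb C$. Put $\mathcal H_T(B)=P(T,B)\mathcal H$. The angle $\alpha_T(B,C)\in[0,\pi/2]$ is defined by
$$\cos\alpha_T(B,C)=\|P(T,B)P(T,C)\|.$$
The operator $T$ has the *non-zero angle property* (NZA) if $\alpha_T(B,B^c)>0$ for every Borel set $B$. It has the *uniformly non-zero angle property* (UNZA) if $\inf_B\alpha_T(B,B^c)>0$. An operator is *s.o.t.-quasinilpotent* if its Brown measure is $\delta_0$. "Spectral" always means spectral in Dunford's sense.

Let $\mu$ be a compactly supported probability measure on $\mathbb C$ and let $c>0$. The $\mathrm{DT}(\mu,c)$-operators of Dykema and Haagerup [DH] are recalled in Section 4. They are decomposable, have Brown measure $\mu$, and have spectrum $\operatorname{supp}\mu$. Voiculescu's circular operator is the case where $c=1$ and $\mu$ is uniform on the unit disc. The circular free Poisson and elliptic operators are DT-operators with $\mu$ uniform on an annulus and on a filled ellipse, respectively.

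### Previous results

The best results I know of are due to Dykema and Krishnaswamy-Usha.

* In [DK1, Theorem 4.7 and Corollary 4.9] they prove that UNZA is equivalent to condition (d) of Theorem A below, and that $T$ is spectral if and only if it is decomposable and has UNZA.
* In [DK1, Theorem 5.2] they show that circular free Poisson operators fail NZA. The set with zero angle is a specially constructed infinite union of annuli.
* In [DK2] they prove non-spectrality of DT-operators with radially symmetric measures satisfying a concentration condition.
* In [DK3] they prove non-spectrality when an atom of $\mu$ is an accumulation point of $\operatorname{supp}\mu$, or when $\mu$ is sufficiently concentrated near a sequence of atoms.

They leave two questions, which to my knowledge have remained open.

1. Does NZA imply UNZA? See [DK1, Question 4.5] and [DK3, §1].
2. Is every DT-operator with infinite spectrum non-spectral? See [DK3, §1].

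We show that the answers are yes and no, respectively.

### New results

**Theorem A.** *For $T\in\mathcal M$ the following are equivalent.*

* *(a) $\alpha_T(F,F^c)>0$ for every compact $F\subseteq\mathbb C$.*
* *(b) $T$ has NZA.*
* *(c) $T$ has UNZA.*
* *(d) $T$ is similar in $\mathcal M$ to $N+Q$, where $N,Q\in\mathcal M$ commute, $N$ is normal, and $Q$ is s.o.t.-quasinilpotent.*

*Consequently, $T$ is spectral if and only if it is decomposable and satisfies (a).*

For disjoint Borel sets $B,C$, define
$$U_B(z)=\int_{B\setminus\{z\}}\frac{d\mu(w)}{|z-w|^2},\qquad 
K(B,C)=\max\big\{\|1_BU_C\|_{L^\infty(\mu)},\ \|1_CU_B\|_{L^\infty(\mu)}\big\}\in[0,\infty].$$

**Theorem B.** *For every $\mathrm{DT}(\mu,c)$-operator $Z$ and all disjoint Borel sets $B,C$,*
$$\exp\big(-12c^2K(B,C)\big)\ \le\ \sin\alpha_Z(B,C)\ \le\ \exp\big(-\tfrac12c^2K(B,C)\big).\tag{1}$$
*In particular, the angle is zero if and only if $K(B,C)=\infty$.*

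The constant $\frac12$ is optimal, as shown in Section 8. I do not claim that $12$ is optimal.

**Theorem C.** *A $\mathrm{DT}(\mu,c)$-operator is spectral if and only if $\mu=\sum_n t_n\delta_{z_n}$ is purely atomic, with distinct $z_n$ and $t_n>0$, and*
$$\sup_n\sum_{m\ne n}\frac{t_m}{|z_n-z_m|^2}<\infty.\tag{2}$$
*A nonempty compact set is the spectrum of a spectral DT-operator if and only if its isolated points are dense in it.*

For example, $\mu=\sum_nt_n\delta_{1/n}$ gives a spectral operator exactly when $t_n=O(n^{-4})$. The case $t_n=2^{-n}$ was left undecided in [DK3, Example 2.6].

**Theorem D.** *Let $Z$ be a $\mathrm{DT}(\mu,c)$-operator with $\mu$ non-atomic.*

* *(a) The idempotents in $W^*(Z)$ commuting with $Z$ are exactly those with range $\mathcal H_Z(B)$ and kernel $\mathcal H_Z(B^c)$, where $K(B,B^c)<\infty$.*
* *(b) Suppose $\operatorname{supp}\mu$ is connected and $U_{\mathbb C}=\infty$ at each of its points. Then $\alpha_Z(B,B^c)=0$ for **every** Borel set with $0<\mu(B)<1$, and $Z$ commutes with no idempotent of $W^*(Z)$ other than $0$ and $1$.*

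*Part (b) applies to the circular, circular free Poisson and elliptic operators.*

Thus these operators are strongly irreducible relative to the algebras they generate. For operators with this property in the hyperfinite factor, see [FJMS].

Recall that $T$ is *R-diagonal* if it has the $*$-distribution of $uh$, where $u$ is a Haar unitary $*$-free from $h\ge0$. Write $D_r=\{z:|z|\le r\}$.

**Theorem E.** *Let $T$ be R-diagonal, and put $m(r)=\mu_T(D_r)$.*

* *(a) The families $\{P(T,D_r)\}_{r\ge0}$ and $\{P(T,D_s^c)\}_{s\ge0}$ are free from each other. If $r\le s$ and $0<m(r)\le m(s)<1$, then*
$$\alpha_T(D_r,D_s^c)=\arcsin\sqrt{m(s)}-\arcsin\sqrt{m(r)}.$$
* *(b) $\alpha_T(B,B^c)=0$ for every rotation-invariant Borel set with $0<\mu_T(B)<1$.*
* *(c) $T$ is spectral if and only if it is a scalar multiple of a Haar unitary.*

## 2. Facts about Haagerup–Schultz projections

We use the following results of [HS], [Sc] and [CDSZ]; see also [DK1, §2]. Brown measures and projections of compressions are computed in the corresponding corner, with its normalized trace.

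**(P1)** $P(T,B)$ lies in $W^*(T)$ and has trace $\mu_T(B)$. Its range is invariant under every operator commuting with $T$. It is the largest $T$-invariant projection $q\in\mathcal M$ such that the Brown measure of $Tq$ is concentrated in $B$. The compression of $T$ to $1-P(T,B)$ has Brown measure concentrated in $B^c$.

**(P2)** The map $B\mapsto P(T,B)$ takes countable unions to joins and countable intersections to meets.

**(P3)** If $q\in\mathcal M$ is a nonzero $T$-invariant projection, then $P(Tq,B)=q\wedge P(T,B)$.

**(P4)** The sequence $|T^n|^{1/n}$ converges strongly to an operator $A_T$, and $P(T,D_r)=1_{[0,r]}(A_T)$ for $r\ge0$.

By (P1), the angles depend only on the $*$-distribution of $T$.

Given disjoint Borel sets $B,C$, choose increasing compact sets $B_n\subseteq B$ and $C_n\subseteq C$ that exhaust them up to $\mu_T$-null sets. The corresponding projections increase strongly to $P(T,B)$ and $P(T,C)$, so
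$$\alpha_T(B_n,C_n)\downarrow\alpha_T(B,C).\tag{3}$$

If two nonzero closed subspaces have angle $\alpha$, then $1/\sin\alpha$ is the least constant $N$ such that $\|\xi\|\le N\|\xi+\eta\|$ for all $\xi$ in the first and $\eta$ in the second. By (P2), $\mathcal H_T(B)+\mathcal H_T(B^c)$ is dense. Hence $\alpha_T(B,B^c)>0$ if and only if there is a bounded idempotent with range $\mathcal H_T(B)$ and kernel $\mathcal H_T(B^c)$. This idempotent commutes with $T$. It also commutes with $W^*(T)'$, so it belongs to $W^*(T)$.

## 3. Proof of Theorem A

The implications (c)⇒(b)⇒(a) are trivial, and (c)⇔(d) is [DK1, Theorem 4.7]. The last assertion will follow from [DK1, Corollary 4.9]. It remains to prove (a)⇒(c). We use a gliding-hump argument, in the spirit of Bade's boundedness theorem for $\sigma$-complete Boolean algebras of projections [Ba].

Assume (a). For a Borel set $A$, put
$$N(A)=\sup\{1/\sin\alpha_T(B,C):B,C\subseteq A\text{ disjoint Borel sets}\}\in[1,\infty].$$

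**Claim.** *If $F$ is compact and $N(A),N(F)<\infty$, then $N(A\cup F)<\infty$.*

Let $e$ be the bounded idempotent with range $\mathcal H_T(F)$ and kernel $\mathcal H_T(F^c)$. It commutes with $T$. So (P1) and (P2) give, for every Borel set $B$,
$$e\mathcal H_T(B)\subseteq\mathcal H_T(B\cap F),\qquad(1-e)\mathcal H_T(B)\subseteq\mathcal H_T(B\setminus F).$$
Let $B,C\subseteq A\cup F$ be disjoint, and let $\xi\in\mathcal H_T(B)$ and $\eta\in\mathcal H_T(C)$. Then
$$\|\xi\|\le\|e\xi\|+\|(1-e)\xi\|\le\big(N(F)\|e\|+N(A)\|1-e\|\big)\|\xi+\eta\|.$$
This proves the claim.

Suppose UNZA fails, so that $N(\sigma(T))=\infty$. By compactness and the claim, there is a point $z_0$ such that $N(\Delta)=\infty$ for every closed disc $\Delta$ of positive radius centred at $z_0$. Since $N(\{z_0\})=1$, the claim also gives $N(\Delta\setminus\{z_0\})=\infty$.

By (3), each such punctured disc contains disjoint compact sets with arbitrarily small angle. We can therefore choose inductively closed discs $\Delta_n$ shrinking to $z_0$, and disjoint compact sets $B_n,C_n\subseteq\Delta_n\setminus\Delta_{n+1}$, with $\alpha_T(B_n,C_n)<1/n$.

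The set $F=\{z_0\}\cup\bigcup_nB_n$ is compact and is disjoint from every $C_n$. Thus $\alpha_T(F,F^c)<1/n$ for all $n$, contradicting (a). ∎

## 4. A model for DT-operators

Let $\lambda$ be a trace-preserving normal embedding of $L^\infty[0,1]$ in a tracial von Neumann algebra. Let $X$ be a standard semicircular element free from its image, and write $p_I=\lambda(1_I)$. Dykema and Haagerup [DH, §4] prove the following.

* The sums $\sum_{I<J}p_IXp_J$, over dyadic intervals of length $2^{-n}$ with $I$ to the left of $J$, converge in norm to an operator $V$.
* If $d\in L^\infty[0,1]$ is any function with distribution $\mu$, then $Z=\lambda(d)+cV$ is a $\mathrm{DT}(\mu,c)$-operator. The $\mathrm{DT}(\mu,c)$-operators are the operators with this $*$-distribution.

We use the standard Fock space realization of $(\lambda,X)$; see [Sh]. Let
$$\mathcal H=\bigoplus_{k\ge0}L^2([0,1]^{k+1}),$$
viewed as a space of functions on nonempty finite strings of points of $[0,1]$. Let $\Omega$ be the function $1$ in the summand $L^2[0,1]$. Let $\lambda(f)$ multiply by $f$ of the first entry, and let $\rho(f)$ multiply by $f$ of the last entry. Define
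$$(L\xi)(x_0,x_1,\dots,x_k)=\xi(x_1,\dots,x_k),$$
with $L\xi=0$ on strings of length one.

Then $L^*\lambda(f)L=(\int f)1$ and $L^*\lambda(f)\Omega=0$. In the vector state of $\Omega$, the operator $X=L+L^*$ is standard semicircular and free from $\lambda(L^\infty)$. The vector $\Omega$ is a cyclic and separating trace vector for $\mathcal M=W^*(\lambda(L^\infty),X)$. Each $\rho(f)$ commutes with $\mathcal M$.

Call $F\in L^\infty([0,1]^{k+1})$ an *increasing kernel* if it vanishes outside $\Sigma_k=\{x_0<\dots<x_k\}$. For $0\le l\le k$, define
$$(W_l(F)\xi)(x_0,\dots,x_l,u)=\int F(x_0,\dots,x_k)\,\xi(x_k,x_{k-1},\dots,x_l,u)\,dx_{l+1}\cdots dx_k.$$
Here $u$ is a possibly empty string, there is no integration when $l=k$, and $W_l(F)\xi$ vanishes on strings of length at most $l$. Put
$$W(F)=\sum_{l=0}^kW_l(F),\qquad 
\|F\|_{(l)}^2=\operatorname*{ess\,sup}_{x_l}\int|F|^2\prod_{i\ne l}dx_i.$$

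Part (i) of the next lemma is a version of the familiar Haagerup-type inequality for free Wick products; compare [BS].

**Lemma 1.** *Let $F$ and $G$ be increasing kernels in $k+1$ and $k'+1$ variables.*

* *(i) $\|W(F)\|\le\sum_{l=0}^k\|F\|_{(l)}$.*
* *(ii) $W(F)W(G)=W(F\star G)$, where*
$$(F\star G)(x_0,\dots,x_{k+k'})=F(x_0,\dots,x_k)\,G(x_k,\dots,x_{k+k'}).$$
* *(iii) $W(f)=\lambda(f)$ when $k=0$, and $W(1_{\Sigma_1})=V$.*

*Proof.* (i) By Cauchy–Schwarz,
$$|(W_l(F)\xi)(x_0,\dots,x_l,u)|^2\le\int|F|^2\,dx_{l+1}\cdots dx_k\cdot\int|\xi(x_k,\dots,x_l,u)|^2\,dx_{l+1}\cdots dx_k.$$
The second factor does not depend on $x_0,\dots,x_{l-1}$. Integrating first over these variables and then over $(x_l,u)$ gives $\|W_l(F)\|\le\|F\|_{(l)}$.

(ii) If $l<k$, then $W_l(F)$ evaluates its argument only on strings whose first entry exceeds the second. If $j>0$, then $W_j(G)\xi$ is supported on strings whose first entry is smaller than the second. Hence $W_l(F)W_j(G)=0$ when $l<k$ and $j>0$. For the remaining terms, substitution gives
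$$W_l(F)W_0(G)=W_l(F\star G)\quad(l<k),\qquad W_k(F)W_j(G)=W_{k+j}(F\star G).$$
Summing proves (ii).

(iii) The first assertion is immediate. For $I<J$ we have $W_1(1_{I\times J})=p_ILp_J$ and $W_0(1_{I\times J})=p_IL^*p_J$. By (i), the $n$th dyadic sum defining $V$ differs from $W(1_{\Sigma_1})$ by at most $2\cdot2^{-n/2}$ in norm. ∎

In particular, every $p_{[0,t]}$ is $Z$-invariant.

## 5. Proof of Theorem B

If $B$ or $C$ is $\mu$-null, all three quantities in (1) equal $1$. For compact exhaustions as in (3), monotone convergence gives $K(B_n,C_n)\uparrow K(B,C)$. It therefore suffices to treat **disjoint compact sets $B,C$ of positive measure**. Put $K=K(B,C)<\infty$ and $\kappa=c^2K$.

Let $I_1=[0,\mu(B))$ and $I_2=[\mu(B),\mu(B)+\mu(C))$. Choose $d$ with distribution $\mu$ such that $d(I_1)\subseteq B$ and $d(I_2)\subseteq C$. Then $d$ pushes Lebesgue measure on $I_1$ and $I_2$ to $\mu|_B$ and $\mu|_C$. Write
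$$p_i=p_{I_i},\qquad Z_i=p_iZp_i,\qquad V_{ij}=p_iVp_j.$$

### Step 1. Reduction to a Sylvester equation

This reduction is also used in [DK2, DK3].

For bounded $g$, Lemma 1 gives
$$\|(\lambda(g)V_{ii})^k\|\le(k+1)\|g\|_\infty^k/\sqrt{k!},$$
so $\lambda(g)V_{ii}$ is quasinilpotent. Taking $g=1_{I_i}/(\zeta-d)$ and using a Neumann series shows that $\sigma(Z_1)\subseteq B$ and $\sigma(Z_2)\subseteq C$ in the respective corners.

These spectra are disjoint. By Rosenblum's theorem [Ro], the equation
$$Z_1Y-YZ_2=cV_{12},\qquad Y=p_1Yp_2,\tag{4}$$
has a unique solution in $B(\mathcal H)$. The solution is a contour integral of products of $V_{12}$ with resolvents of $Z_1$ and $Z_2$, so it belongs to $\mathcal M$.

By (P1) and equality of traces, $P(Z,B)=p_1$. By (4),
$$Z(\eta-Y\eta)=Z_2\eta-YZ_2\eta\qquad(\eta\in p_2\mathcal H).$$
So the closed subspace $\{\eta-Y\eta:\eta\in p_2\mathcal H\}$ is $Z$-invariant, and the restriction of $Z$ to it is similar to $Z_2$. Its projection is the range projection of $p_2-Y\in\mathcal M$, which has trace $\tau(p_2)=\mu(C)$. By (P1), this subspace is $\mathcal H_Z(C)$.

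The distance from $\eta-Y\eta$ to $p_1\mathcal H$ is $\|\eta\|$. Consequently,
$$\frac1{\sin^2\alpha_Z(B,C)}=1+\|Y\|^2.\tag{5}$$

### Step 2. A sum over trees

Let $\Gamma$ be a cycle in $\mathbb C\setminus(B\cup C)$ with winding number $1$ on $B$ and $0$ on $C$. For $m,n\ge0$, $z_i\in B$ and $w_j\in C$, define
$$\varphi_{m,n}(z_0,\dots,z_m;w_0,\dots,w_n)=\frac1{2\pi i}\int_\Gamma\frac{d\zeta}{\prod_{i=0}^m(\zeta-z_i)\prod_{j=0}^n(\zeta-w_j)}.$$
This function is bounded, symmetric in the $z$'s, and symmetric in the $w$'s. The identity
$$\frac{z_0-w_n}{(\zeta-z_0)(\zeta-w_n)}=\frac1{\zeta-z_0}-\frac1{\zeta-w_n}$$
gives
$$(z_0-w_n)\varphi_{m,n}=\varphi_{m,n-1}(z;w_0,\dots,w_{n-1})-\varphi_{m-1,n}(z_1,\dots,z_m;w)+\delta_{m0}\delta_{n0},\tag{6}$$
where terms with a negative index are zero. For the boundary cases, note that the integral with no $z$'s is $0$ and the integral with no $w$'s is $\delta_{m0}$.

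Iterating (6) yields
$$\varphi_{m,n}=(-1)^m\sum_\gamma\prod_{(i,j)\in\gamma}\frac1{z_i-w_j}.\tag{7}$$
Here $\gamma$ runs over the $\binom{m+n}m$ lattice paths from $(0,n)$ to $(m,0)$ with steps $(1,0)$ and $(0,-1)$. The product is over all $m+n+1$ points of the path.

Regard a point $(i,j)\in\gamma$ as an edge joining the variables $z_i$ and $w_j$. Each step of the path attaches exactly one new variable. So these edges form a tree on all $m+n+2$ variables.

Fix any one variable as the root. Integrate $\prod_{(i,j)\in\gamma}|z_i-w_j|^{-2}$ over the other variables, using $\mu|_B$ for the $z$'s and $\mu|_C$ for the $w$'s, and removing one leaf at a time. Each integration contributes at most $K$, almost everywhere. Thus the integral is at most $K^{m+n+1}$ for almost every value of the root. By Minkowski's inequality,
$$\int|\varphi_{m,n}|^2\,d(\text{all variables but one})\le\binom{m+n}m^2K^{m+n+1}\quad\text{a.e.}\tag{8}$$

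### Step 3. The upper bound for $\|Y\|$

Define an increasing kernel by
$$F_{m,n}(x_0,\dots,x_m,y_0,\dots,y_n)=\varphi_{m,n}\big(d(x_0),\dots,d(x_m);d(y_0),\dots,d(y_n)\big)$$
when $x_0<\dots<x_m$ lie in $I_1$ and $y_0<\dots<y_n$ lie in $I_2$, and by $0$ otherwise. Put $Y_{m,n}=W(F_{m,n})$ and $k=m+n$.

Fix one variable. On the support of $F_{m,n}$, the remaining $x$'s are increasing, and so are the remaining $y$'s. By the symmetry of $\varphi_{m,n}$, imposing these orderings divides the integral in (8) by $m!(n+1)!$ or by $(m+1)!n!$. Hence, for every $l$,
$$\|F_{m,n}\|_{(l)}^2\le\binom km^2\frac{K^{k+1}}{m!\,n!}=\binom km^3\frac{K^{k+1}}{k!}.$$
Since $\sum_m\binom km^{3/2}\le8^{k/2}$, Lemma 1(i) gives
$$S:=\sum_{m,n\ge0}c^{m+n+1}\|Y_{m,n}\|\le\sum_{k\ge0}(k+2)\frac{8^{k/2}\kappa^{(k+1)/2}}{\sqrt{k!}}.$$

For $|x|<1$ we have $\sum_{k\ge0}(k+1)(k+2)^2x^k=(4+2x)/(1-x)^4$. At $x=1/3$ this equals $189/8<24$. By Cauchy–Schwarz,
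$$S^2\le\sum_{k\ge0}\frac{(24\kappa)^{k+1}}{(k+1)!}\cdot\frac1{24}\sum_{k\ge0}\frac{(k+1)(k+2)^2}{3^k}\le e^{24\kappa}-1.$$

By Lemma 1(ii) and (iii), we have $Y_{m,n}=p_1Y_{m,n}p_2$, and (6) becomes
$$\lambda(d)Y_{m,n}-Y_{m,n}\lambda(d)=Y_{m,n-1}V_{22}-V_{11}Y_{m-1,n}+\delta_{m0}\delta_{n0}V_{12}.$$
Multiply by $c^{m+n+1}$ and sum over $m,n$. This shows that the norm-convergent series $\sum c^{m+n+1}Y_{m,n}$ solves (4). By uniqueness,
$$Y=\sum_{m,n\ge0}c^{m+n+1}Y_{m,n}.$$
Therefore $1+\|Y\|^2\le e^{24\kappa}$. With (5), this is the first inequality in (1).

### Step 4. The lower bound for $\|Y\|$

Take $g\in L^2(I_2)$, viewed as a function on strings of length one. Then
$$(Y_{m,n}g)(x_0,\dots,x_m,y_0,\dots,y_n)=F_{m,n}(x_0,\dots,y_n)\,g(y_n),$$
and $Y_{m,n}g$ vanishes on strings of other lengths. These vectors have disjoint supports for distinct pairs $(m,n)$.

Keep only the terms with $n=0$. By (7), $|\varphi_{m,0}|^2=\prod_{i=0}^m|z_i-w_0|^{-2}$. Hence
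$$\|Yg\|^2\ge\int_{I_2}|g(y)|^2\sum_{m\ge0}\frac{\big(c^2U_B(d(y))\big)^{m+1}}{(m+1)!}\,dy=\int_{I_2}|g(y)|^2\big(e^{c^2U_B(d(y))}-1\big)\,dy.$$
Taking the supremum over unit vectors $g$ and using (5) gives
$$\frac1{\sin^2\alpha_Z(B,C)}\ge\exp\big(c^2\|1_CU_B\|_{L^\infty(\mu)}\big).$$
The angle is symmetric in $B,C$ and independent of the realization of $Z$. Interchanging $B$ and $C$ therefore proves the second inequality in (1). ∎

The exponential in Step 4 is the analogue of the Chalker–Mehlig product $\prod_{j\ne1}(1+N^{-1}|z_1-z_j|^{-2})$ for eigenvector overlaps of Ginibre matrices [CM].

## 6. Proof of Theorem C

Put $\Lambda=\|U_{\mathbb C}\|_{L^\infty(\mu)}$. We first show that
$$\sup_BK(B,B^c)=\Lambda.\tag{9}$$
The inequality $\le$ is clear. For the converse, let $Q_n(z)$ be the half-open dyadic square of side $2^{-n}$ containing $z$. There are only countably many dyadic squares. So, for almost every $z$ and all $n$,
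$$U_{Q_n(z)^c}(z)\le\sup_BK(B,B^c).$$
The left side increases to $U_{\mathbb C}(z)$, which proves (9).

Theorem B now gives
$$e^{-12c^2\Lambda}\le\inf_B\sin\alpha_Z(B,B^c)\le e^{-c^2\Lambda/2}.$$
Since $Z$ is decomposable, it is spectral if and only if $\Lambda<\infty$.

Next we show that $\Lambda<\infty$ forces $\mu$ to be purely atomic. Let $\nu$ be the non-atomic part of $\mu$. The diagonal is $\nu\times\nu$-null, and
$$\iint|z-w|^{-2}\,d\nu(z)\,d\nu(w)\le\Lambda.$$
For some constant $a$, at most $a4^n$ dyadic squares $Q$ of side $2^{-n}$ meet $\operatorname{supp}\mu$. By Cauchy–Schwarz,
$$\sum_Q\iint_{Q\times Q}\frac{d\nu(z)\,d\nu(w)}{|z-w|^2}\ge\frac{4^n}2\sum_Q\nu(Q)^2\ge\frac{\nu(\mathbb C)^2}{2a}.$$
The left side tends to zero by dominated convergence, so $\nu=0$. For purely atomic $\mu$, the supremum in (2) is exactly $\Lambda$. This proves the first assertion.

If (2) holds, then $t_m\le\Lambda|z_n-z_m|^2$ for all $n\ne m$. Thus each atom is isolated in $\operatorname{supp}\mu$, and the atoms are dense there.

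Conversely, let $E$ be a nonempty compact set whose isolated points $z_1,z_2,\dots$ are dense in it. The case of a single point is trivial. Otherwise put
$$t_m=b\,2^{-m}\operatorname{dist}(z_m,E\setminus\{z_m\})^2,$$
with $b$ chosen so that $\sum t_m=1$. Then $\operatorname{supp}\mu=E$, and the supremum in (2) is at most $b$. ∎

**Example.** Let $\mu=\sum_nt_n\delta_{1/n}$ with all $t_n>0$. The single term with $n=m+1$ in (2) gives $m^4t_m\le\Lambda$. Conversely, if $t_m\le bm^{-4}$ for all $m$, then
$$\sum_{m\ne n}\frac{t_m}{(1/n-1/m)^2}\le b\sum_{m\ne n}\Big(\frac1{m-n}-\frac1m\Big)^2\le\pi^2b.$$
So the operator is spectral exactly when $t_n=O(n^{-4})$. For $t_n$ proportional to $n^{-p}$, this shows that the non-spectral range $1<p<4$ found in [DK3, Example 2.4] is exact.

## 7. Proof of Theorem D

**(a)** By Theorem B and Section 2, an idempotent with range $\mathcal H_Z(B)$ and kernel $\mathcal H_Z(B^c)$ exists exactly when $K(B,B^c)<\infty$. It then belongs to $W^*(Z)$ and commutes with $Z$. We must show that every idempotent $e\in W^*(Z)$ commuting with $Z$ has this form.

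Work in the model of Section 4. Since $\mu$ is non-atomic, we may take $d:[0,1]\to\operatorname{supp}\mu$ to be a Borel isomorphism carrying Lebesgue measure to $\mu$. Put $A_t=d([0,t])$ and $q_t=p_{[0,t]}$ for $0<t\le1$. The corner $Zq_t$ is a $\mathrm{DT}(t^{-1}\mu|_{A_t},c\sqrt t)$-operator; see [DH, Lemma 4.10] and the proof of [DK2, Theorem 4.2]. By (P1), $q_t=P(Z,A_t)$, and therefore
$$eq_t=q_teq_t.$$

Thus $e$ is block upper triangular for every dyadic partition. Its block diagonal part $e_n=\sum_Ip_Iep_I$, taken over intervals of length $2^{-n}$, is an idempotent of norm at most $\|e\|$. Moreover,
$$e_n\Omega=\sum_I\lambda(1_I)\rho(1_I)e\Omega.$$
This is the restriction of $e\Omega$ to strings whose first and last entries lie in the same dyadic interval. By dominated convergence, it tends to the component $f$ of $e\Omega$ in $L^2[0,1]$.

Since $\Omega$ is separating, the bounded sequence $e_n$ converges strongly to an idempotent $e_\infty\in\mathcal M$ with $e_\infty\Omega=f$. For bounded $g$,
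$$\|fg\|_2=\|e_\infty\rho(g)\Omega\|\le\|e\|\,\|g\|_2.$$
So $f$ is bounded and $e_\infty=\lambda(f)$. As $e_\infty$ is idempotent, $f=1_B\circ d$ for some Borel set $B$. Consequently,
$$\tau(eq_t)=\int_0^tf=\mu(B\cap A_t).\tag{10}$$

Let $q$ be the range projection of $e$, and set $\nu(A)=\tau(q\wedge P(Z,A))$. By (P3), $\nu$ is $\tau(q)$ times the Brown measure of $Zq$, or zero if $q=0$. Clearly $\nu\le\mu$.

The operator $eq_t$ is an idempotent with range projection $q\wedge q_t$. An idempotent $a$ has the same trace as its range projection $r$, because $ra=a$ and $ar=r$. So (10) says that $\nu(A_t)=\mu(B\cap A_t)$ for all $t$. The nested sets $A_t$ generate the Borel $\sigma$-algebra of $\operatorname{supp}\mu$, so $\nu=\mu|_B$.

By (P1), $q\le P(Z,B)$. Both projections have trace $\mu(B)$, so they are equal. Applying the same argument to $1-e$ replaces $f$ by $1-f$ and gives $\ker e=\mathcal H_Z(B^c)$.

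**(b)** Suppose $0<\mu(B)<1$ and $K=K(B,B^c)<\infty$. Since $\mu$ has no atoms, Fatou's lemma shows that $U_B$ and $U_{B^c}$ are lower semicontinuous. Hence $U_{B^c}\le K$ everywhere on $\operatorname{supp}(\mu|_B)$, and $U_B\le K$ everywhere on $\operatorname{supp}(\mu|_{B^c})$.

These two nonempty closed sets cover the connected set $\operatorname{supp}\mu$, so they share a point $z$. Then $U_{\mathbb C}(z)\le2K$, a contradiction. Theorem B and part (a) now give (b).

Finally, let $\mu$ be uniform on a disc, annulus or filled ellipse, and let $z\in\operatorname{supp}\mu$. There is $a>0$ such that $\mu\{w:|w-z|<r\}\ge ar^2$ for all small $r$. The integral of $|z-w|^{-2}$ over each of these shrinking discs is at least $a$. This forces $U_{\mathbb C}(z)=\infty$. ∎

## 8. Proof of Theorem E

We use three standard facts.

1. Powers of an R-diagonal operator are R-diagonal [HL, La].
2. If $T$ is R-diagonal and $|T|$ is not scalar, then $\operatorname{supp}\mu_T$ is an annulus $\{r_1\le|z|\le r_2\}$ with $0\le r_1<r_2$ [HL, §4].
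3. If $p,q$ are free projections with traces $a,b>0$ and $a+b\le1$, then $\|pq\|=\sqrt{a(1-b)}+\sqrt{b(1-a)}$ [VDN, §3.6].

**(a)** If $x$ is R-diagonal, then $|x|$ and $|x^*|$ are free, because they have the joint distribution of $h$ and $uhu^*$. Apply this to $x=T^n$. The operators $|T^n|^{1/n}$ and $|(T^*)^n|^{1/n}$ are free and uniformly bounded. Their strong limits $A_T$ and $A_{T^*}$ from (P4) are therefore free.

The projection $1-P(T,D_s^c)$ is $T^*$-invariant. By (P1), the restriction of $T^*$ to its range has Brown measure concentrated in $D_s$. Its trace is $\mu_T(D_s)=\mu_{T^*}(D_s)$. By (P1) again, it equals $P(T^*,D_s)$. Thus
$$P(T,D_r)=1_{[0,r]}(A_T),\qquad P(T,D_s^c)=1_{(s,\infty)}(A_{T^*}),$$
which proves freeness.

Write $m(r)=\sin^2\theta$ and $m(s)=\sin^2\psi$, with $0<\theta\le\psi<\pi/2$. The two projections have traces $\sin^2\theta$ and $\cos^2\psi$. Fact 3 gives
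$$\cos\alpha_T(D_r,D_s^c)=\sin\theta\sin\psi+\cos\theta\cos\psi=\cos(\psi-\theta).$$

**(b)** Let $Z$ be a circular operator. It is R-diagonal, and $\mu_Z(D_r)=r^2$ for $r\le1$. For $u\in[0,1]$, let $g(u)=\min\{r\ge0:m(r)\ge u\}$. For a Borel set $S\subseteq[0,\infty)$, put
$$S'=\{z:|z|\in S\},\qquad S''=\{z\in D_1:g(|z|^2)\in S\}.$$
If $S=[0,r]$, then $S'=D_r$ and $S''=D_{\sqrt{m(r)}}$.

Consider the projections $P(T,S')$ for $S=[0,r]$ and for $S=(r,\infty)$. By (a), they form two mutually free chains. The corresponding projections $P(Z,S'')$ also form two mutually free chains, with the same traces. Hence there is a trace-preserving isomorphism $\pi$ between the generated von Neumann algebras such that, for these sets $S$,
$$\pi(P(T,S'))=P(Z,S'').\tag{11}$$

By (P2), the sets $S$ for which (11) is defined and holds for both $S$ and its complement form a $\sigma$-algebra. So (11) holds for every Borel set $S$. Since $\pi$ preserves norms and traces, the assertion follows from Theorem D(b).

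**(c)** If $|T|$ is scalar, then $T$ is a scalar multiple of a Haar unitary. It is normal and hence spectral. Otherwise fact 2 gives $r$ with $0<m(r)<1$. Then $\alpha_T(D_r,D_r^c)=0$ by (a), so $T$ is not spectral. ∎

**Optimality of $\frac12$ in Theorem B.** Let $Z$ be circular and let $0<r<s<1$. For $|z|\ne|w|$, the mean of $|z-e^{it}w|^{-2}$ over $t$ is $\big||z|^2-|w|^2\big|^{-1}$. Integrating in the radius gives
$$K(D_r,D_s^c)=\log\frac{\max(s^2,\,1-r^2)}{s^2-r^2}.$$
Theorem E gives $\alpha_Z(D_r,D_s^c)=\arcsin s-\arcsin r$. As $r\downarrow0$, both $\sin\alpha_Z(D_r,D_s^c)$ and $e^{-K(D_r,D_s^c)/2}$ tend to $s$. So $\frac12$ cannot be replaced by a larger constant.
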